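\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\C}{{\mathbb C}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand{\homega}{\widehat{\omega}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\htau}{\widehat{\tau}}
\newcommand{\qh}{\widehat{q}}
\newcommand{\tX}{\widetilde{X}}

\title{A Short Proof that the Sigma Function is a Tau Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakayashiki expressed the tau function of the affine ring of an
$(n,s)$-curve by the multivariate sigma function. We prove his theorem by
evaluating both sides at finite sums $t=[z_1]+\cdots+[z_N]$, where it
becomes a comparison of the divisors of two functions on the curve.
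No result from the theory of the KP-hierarchy is used.
\end{abstract}

\section{Introduction}
The aim of this note is to give a short proof of the main theorem of
\cite{N2} (Theorem 4 in the arXiv version).

Let $A$ be the affine ring of a non-singular $(n,s)$-curve
$$
y^n=x^s+\sum_{ni+sj<ns}\lambda_{ij}x^iy^j .
$$
Expansion at $\infty$ turns $A$ into a point of Sato's universal Grassmann
manifold (UGM), whose tau function $\tau(t;\xi^A)$ is an explicit series of
Schur functions. The curve also has a sigma function $\hsigma(u)$, built
from Riemann's theta function \cite{BEL,N1}. The theorem says that
\begin{equation}\label{intro}
\tau(t;\xi^A)=C\exp\Bigl(-\sum_{i\geq1}c_it_i+\frac12\qh(t)\Bigr)\hsigma(Bt),
\end{equation}
with explicit $c_i$, $\qh$ and $B$, and that this series solves the
$n$-reduced KP-hierarchy.

The proof in \cite{N2} starts from Krichever's theorem that the right hand
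side solves the KP-hierarchy. Sato's classification of solutions then
attaches to it a point of UGM, which is recovered from the wave function by
means of microdifferential operators. To recognize this point as $A$, one
computes the periods of differentials of the second kind and uses the exact
transformation rule of a modified prime form from \cite{N1}. The extension
to telescopic curves \cite{AN} follows the same route, and the treatment of
arbitrary curves in \cite{N3} also rests on Sato's theory. Earlier, Segal and
Wilson \cite{SW} had related tau and theta functions through
quasi-periodicity in a Hilbert space setting. For formulae related to
(\ref{intro}) see \cite{EEG,EH}.

Our proof needs none of these steps. A series in $t$ is determined by its
values at $t=[z_1]+\cdots+[z_N]$, where $[z]=(z,z^2/2,z^3/3,\dots)$.
Up to a common factor, the left hand side of (\ref{intro}) becomes there the
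determinant of $N$ monomials in $x,y$ at $N$ points of the curve, and the
right hand side becomes a theta function times prime forms. As functions of
one of the points, the two have the same divisor, and their ratio has a
single-valued modulus. So the ratio is constant. The only results quoted are
textbook facts on Schur functions and Riemann surfaces.

Both halves of this comparison have precedents. The determinant form of a tau
function at such $t$ (Proposition \ref{tau-det}) is familiar from matrix
models and from addition formulae \cite{Mar,MP}. Its link with the bilinear
identity belongs to Sato's theory \cite{SS,Shi}. The theta identity
(Proposition \ref{theta-det}) is a form of Fay's determinant formula \cite{F}.
For $(n,s)$-curves it is Theorem 1 of \cite{N1}, the work closest to ours,
where it is used to expand the sigma function. The device of taking absolute
values to avoid signs appears in Anderson \cite{A}, who follows Weil.
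Matching determinants with theta functions is also the principle of
bosonization on a Riemann surface \cite{IMO,KNTY}. What we add is the
observation that the two determinant formulae already give (\ref{intro}),
linear term included, together with direct proofs of both.

Sections 2 and 3 fix the notation for the curve and the KP-hierarchy.
Section 4 evaluates the tau function, and section 5 treats the sigma function
and the theta identity. The theorem is stated and proved in section 6.
Section 7 identifies the constant $C$.

\section{$(n,s)$-Curve}
Let $1<n<s$ be coprime and
$f(x,y)=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j$. Suppose that the curve
$f=0$ is non-singular. Adding one point $\infty$ gives a compact Riemann
surface $X$ of genus $g=(n-1)(s-1)/2$. Fix a local coordinate $z$ at
$\infty$ with
$$
x=z^{-n},\qquad y=z^{-s}(1+O(z)).
$$
The ring $A=\C[x,y]/(f)$ consists of the meromorphic functions on $X$ with no
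pole outside $\infty$. Write $\ord$ for the order of the pole at $\infty$.
Let $f_1,f_2,\dots$ be the monomials $x^iy^j$, $i\geq0$, $0\leq j<n$, arranged
by increasing $\ord$. They form a basis of $A$. The non-negative integers
missing from $\{\ord f_j\}$ are the gaps $w_1<\cdots<w_g=2g-1$. Therefore
$\ord f_j=j+g-1$ for $j>g$, and
\begin{equation}\label{basis}
f_1,\dots,f_N\ \text{ is a basis of }\ L\bigl((N+g-1)\infty\bigr)
\qquad(N\geq g).
\end{equation}
Here $L(Q)$ is the space of meromorphic functions $F$ with
${\rm div}\,F+Q\geq0$.

The standard basis of holomorphic one forms is
$$
du_{w_i}=-\frac{f_{g+1-i}\,dx}{f_y}=z^{w_i-1}(1+O(z))\,dz,\qquad 1\leq i\leq g.
$$
We put $du={}^t(du_{w_1},\dots,du_{w_g})$ and $\nu=du_{w_g}$. The divisor of
$\nu$ is $(2g-2)\infty$.

\section{KP-hierarchy}
We work with formal series in $t={}^t(t_1,t_2,\dots)$ and give $t_i$ the
weight $i$. A series $\tau(t)$ is a solution of the KP-hierarchy if
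\begin{equation}\label{KP}
\Res_{z=0}\ \tau(t-[z])\,\tau(t'+[z])
\exp\Bigl(\sum_{i\geq1}(t_i-t_i')z^{-i}\Bigr)\frac{dz}{z^2}=0
\end{equation}
as a formal series in $t,t'$. It is a solution of the $n$-reduced hierarchy
if, in addition, $e^{\sum a_it_i}\tau(t)$ is independent of
$t_n,t_{2n},\dots$ for some constants $a_i$.

\begin{lemma}\label{unique}
A formal series which vanishes at $t=[z_1]+\cdots+[z_N]$ for all large $N$ is
zero. The same holds for a series in $t,t'$, with independent variables
substituted for $t$ and $t'$.
\end{lemma}

\begin{proof}
The part of weight $d$ is a polynomial in $t_1,\dots,t_d$ (and
$t_1',\dots,t_d'$), and the substitution sends it to the part of degree $d$.
The first $d$ power sums of $N\geq d$ variables are algebraically independent.
\end{proof}

For a partition $\mu$ the Schur function is
$s_\mu(t)=\det(h_{\mu_i-i+j}(t))$, where
$\sum_j h_j(t)k^j=\exp(\sum_i t_ik^i)$. Put
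$\Delta(z_1,\dots,z_N)=\prod_{a<b}(z_a-z_b)$. If $\mu$ has at most $N$ parts,
then \cite[I.3]{Mac}
\begin{equation}\label{schur}
s_\mu([z_1]+\cdots+[z_N])=
\frac{\det\bigl(z_a^{\mu_i+N-i}\bigr)_{1\leq a,i\leq N}}{\Delta(z_1,\dots,z_N)} .
\end{equation}
If $\mu$ has more than $N$ parts, the left hand side is zero.

\section{Tau Function of the Affine Ring}
The ring $A$ is embedded in UGM as the subspace $z^{g-1}A$ of $\C((z))$. Write
$$
z^{g-1}f_j=\sum_{i}\xi_{ij}z^i .
$$
For a partition $\mu$ with at most $N$ parts, $N\geq g$, the Pl\"ucker
coordinate is
$$
\xi_\mu=\det(\xi_{\mu_i-i,\,j})_{1\leq i,j\leq N}.
$$
It does not depend on $N$, because $\xi_{-N-1,j}$ is $0$ for $j\leq N$ and $1$
for $j=N+1$. The normalized frame $\xi^A$ of \cite{N2} is obtained by adding
to each $f_j$ a linear combination of $f_1,\dots,f_{j-1}$, which changes no
$\xi_\mu$. Thus the tau function of \cite{N2} is
$$
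\tau(t)=\tau(t;\xi^A)=\sum_\mu\xi_\mu s_\mu(t).
$$
For points $p_1,\dots,p_N$ of $X$ we set
$$
D(p_1,\dots,p_N)=\det\bigl(f_j(p_a)\bigr)_{1\leq a,j\leq N}.
$$
This is not identically zero, since the $f_j$ are linearly independent. For
$p_a$ near $\infty$ we write $z_a=z(p_a)$.

\begin{prop}\label{tau-det}
For $N\geq g$,
$$
\tau([z_1]+\cdots+[z_N])=
\frac{(z_1\cdots z_N)^{N+g-1}}{\Delta(z_1,\dots,z_N)}\,D(p_1,\dots,p_N).
$$
\end{prop}

\begin{proof}
By (\ref{basis}), $z^{N+g-1}f_j=\sum_{k\geq0}\xi_{k-N,j}z^k$ for $j\leq N$.
The Cauchy--Binet formula gives
$$
\det\bigl(z_a^{N+g-1}f_j(p_a)\bigr)
=\sum_{k_1>\cdots>k_N\geq0}\det\bigl(z_a^{k_i}\bigr)\det(\xi_{k_i-N,j}).
$$
Put $k_i=\mu_i+N-i$ and apply (\ref{schur}).
\end{proof}

The next statement is a special case of Sato's theorem \cite{SS}. We include
a proof to keep the note self-contained.

\begin{cor}\label{cor-KP}
The series $\tau(t)$ satisfies {\rm (\ref{KP})}.
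\end{cor}

\begin{proof}
By Lemma \ref{unique} we may take $t=[z_0]+\cdots+[z_N]$ and
$t'=[z_1']+\cdots+[z_{N-1}']$ with $N\geq g$. Then
$$
z^{-2}\exp\Bigl(\sum_i(t_i-t_i')z^{-i}\Bigr)
=\frac{\prod_b(z-z_b')}{\prod_a(z-z_a)},
$$
expanded in powers of the $z_a/z$. By partial fractions the residue in
(\ref{KP}) equals
$$
\sum_{a=0}^N\tau(t-[z_a])\,\tau(t'+[z_a])\,
\frac{\prod_b(z_a-z_b')}{\prod_{c\neq a}(z_a-z_c)} .
$$
Multiply by $\Delta(z_0,\dots,z_N)\Delta(z_1',\dots,z_{N-1}')$, and put
$\varphi_j=z^{N+g-1}f_j$ and $P(z_1,\dots,z_N)=\det(\varphi_j(z_a))$.
By Proposition \ref{tau-det} the result is
$$
\sum_{a=0}^N(-1)^aP(z_0,\dots,z_{a-1},z_{a+1},\dots,z_N)\,
P(z_a,z_1',\dots,z_{N-1}').
$$
This is the determinant whose $a$-th row is
$\bigl(P(z_a,z_1',\dots,z_{N-1}'),\varphi_1(z_a),\dots,\varphi_N(z_a)\bigr)$.
It vanishes, since its first column is a linear combination of the others.
\end{proof}

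\section{Sigma Functions}
We recall the definition used in \cite{N1,N2}. Choose an algebraic fundamental
form $\homega(p_1,p_2)$. It is a symmetric bilinear differential on
$X\times X$, holomorphic off the diagonal and equal to
$\bigl((\zeta_1-\zeta_2)^{-2}+\text{regular}\bigr)d\zeta_1d\zeta_2$ in any
local coordinate $\zeta$. It is given in the form
\begin{equation}\label{homega}
\homega(p_1,p_2)=d_{p_2}\Omega(p_1,p_2)+\sum_{i=1}^gdu_{w_i}(p_1)\,dr_i(p_2).
\end{equation}
Here $\Omega$ is a meromorphic one form in $p_1$ and a meromorphic function of
$p_2$, and the $dr_i$ are differentials of the second kind. The explicit
formula for $\Omega$ will play no role.

Take a symplectic homology basis $\{\alpha_j,\beta_j\}$ and put
$$
2\omega_1=\Bigl(\int_{\alpha_j}du_{w_i}\Bigr),\quad
2\omega_2=\Bigl(\int_{\beta_j}du_{w_i}\Bigr),\quad
-2\eta_1=\Bigl(\int_{\alpha_j}dr_i\Bigr),\quad
T=\omega_1^{-1}\omega_2 .
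$$
Let $\delta=T\delta'+\delta''$, $\delta',\delta''\in{\mathbb R}^g$, represent
Riemann's constant for the base point $\infty$. It is a half period, because
$(2g-2)\infty$ is canonical, so its sign convention is immaterial. Let
$\theta[\delta]$ be Riemann's theta function with period matrix $T$ and
characteristic $(\delta',\delta'')$. Then
$$
\hsigma(u)=\exp\Bigl(\frac12\,{}^tu\,\eta_1\omega_1^{-1}u\Bigr)\,
\theta[\delta]\bigl((2\omega_1)^{-1}u\bigr),
\qquad u={}^t(u_{w_1},\dots,u_{w_g}).
$$

Let $\tX$ be the universal cover of $X$. Fix a lift of $\infty$, and lift the
coordinate $z$ to a neighborhood of it. On $\tX$ put
$v(p)=(2\omega_1)^{-1}\int_\infty^pdu$, and extend $v$ additively to divisors.
We use the following classical facts (\cite[Ch.~I, II]{F},
\cite[Ch.~II \S3, Ch.~IIIb \S1]{M}).

\begin{itemize}
\item[(a)] {\it Riemann's theorem.} Let $Q$ be an effective divisor of degree
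$g$ with $\dim L(Q)=1$, and let $e+v(Q)\equiv0$ modulo periods. Then the zero
divisor of $p\mapsto\theta[\delta](v(p)+e)$ on $X$ is $Q$.

\item[(b)] {\it The prime form} $E(p_1,p_2)$ is a skew-symmetric holomorphic
$(-\frac12,-\frac12)$-form on $\tX\times\tX$. It vanishes only where $p_1,p_2$
have the same image in $X$, and there to first order. Near $(\infty,\infty)$,
$$
E(p_1,p_2)=\frac{(z_2-z_1)\,e^{\ell(z_1,z_2)}}{\sqrt{dz_1}\sqrt{dz_2}},
$$
with $\ell$ holomorphic and symmetric, and $\ell(z,z)=0$. The form
$\omega=d_{p_1}d_{p_2}\log E$ is defined on $X\times X$, has the same
singularity as $\homega$, and has zero $\alpha_j$-periods.

\item[(c)] {\it Multipliers.} Put $m_j(e)=\exp(-\pi iT_{jj}-2\pi ie_j)$ for
$e\in\C^g$. Up to constants of modulus one, $\theta[\delta](v(p)+e)$ and
$E(p,p')$ are unchanged when $p$ goes round $\alpha_j$. When $p$ goes round
$\beta_j$ they are multiplied, again up to such constants, by $m_j(v(p)+e)$
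and $m_j(v(p)-v(p'))$ respectively.
\end{itemize}

Write $E(\infty,p)$ for the value of $E(p',p)\sqrt{dz(p')}$ at $p'=\infty$.
The zeros of $\nu$ have even order, so $\nu$ has a holomorphic square root on
$\tX$. We take the one with $\sqrt\nu=z^{g-1}(1+O(z))\sqrt{dz}$, and define
$$
G(p_1,\dots,p_N)=
\frac{\theta[\delta]\bigl(v(p_1)+\cdots+v(p_N)\bigr)\prod_{a<b}E(p_b,p_a)}
{\prod_{a=1}^NE(\infty,p_a)^N\sqrt{\nu(p_a)}} .
$$
As a form in $p_a$ this has degree $-\frac{N-1}2+\frac N2-\frac12=0$. Hence
$G$ is a skew-symmetric meromorphic function on $\tX^N$.

\begin{prop}\label{theta-det}
For each $N\geq g$ there is a constant $C_N\neq0$ such that $D=C_NG$.
\end{prop}

\begin{proof}
Fix $p_2,\dots,p_N$, not lying over $\infty$, such that $D$ is not identically
zero as a function of $p=p_1$. Their images in $X$ are then distinct, and by
(\ref{basis})
$$
{\rm div}\,D=Q+p_2+\cdots+p_N-(N+g-1)\infty
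$$
with $Q$ effective of degree $g$. Multiplication by $D$ identifies $L(Q)$ with
the space of linear combinations of $f_1,\dots,f_N$ vanishing at
$p_2,\dots,p_N$. The matrix $(f_j(p_b))_{b\geq2,\,j\leq N}$ has rank $N-1$
because $D\not\equiv0$. Hence $\dim L(Q)=1$.

By Abel's theorem $v(p_2)+\cdots+v(p_N)+v(Q)\equiv0$. So by (a) the theta
factor of $G$ has divisor $Q$. The prime forms contribute
$p_2+\cdots+p_N-N\infty$, and $1/\sqrt\nu$ contributes $-(g-1)\infty$.
Thus $G$ and $D$ have the same divisor, and $D/G$ is holomorphic and nowhere
zero as a function of $p\in\tX$.

By (c) and the identity
$$
m_j\Bigl(v(p)+\sum_{b\geq2}v(p_b)\Bigr)
\prod_{b\geq2}m_j\bigl(v(p)-v(p_b)\bigr)=m_j\bigl(v(p)\bigr)^N,
$$
the modulus $|D/G|$ is single-valued on the compact surface $X$. By the
maximum principle $D/G$ does not depend on $p_1$. Being symmetric in
$p_1,\dots,p_N$, it is constant.
\end{proof}

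\section{Tau Function in Terms of Sigma Function}
Define $b_{ij}$, $\qh_{ij}$ and $c_i$ by the expansions
\begin{gather*}
du_{w_i}=\sum_{j\geq1}b_{ij}z^{j-1}dz,\qquad
\log\Bigl(z^{-(g-1)}\sqrt{\nu/dz}\Bigr)=\sum_{i\geq1}c_i\frac{z^i}{i},\\
\homega(p_1,p_2)=\Bigl(\frac1{(z_1-z_2)^2}
+\sum_{i,j\geq1}\qh_{ij}z_1^{i-1}z_2^{j-1}\Bigr)dz_1dz_2,
\end{gather*}
and put $B=(b_{ij})$ and $\qh(t)=\sum_{i,j}\qh_{ij}t_it_j$.

\begin{theorem}[Nakayashiki \cite{N2}]\label{main}
{\rm (i)} For some constant $C\neq0$,
$$
\tau(t;\xi^A)=C\exp\Bigl(-\sum_{i\geq1}c_it_i+\frac12\qh(t)\Bigr)\hsigma(Bt).
$$
{\rm (ii)} The series $\tau(t;\xi^A)$ is a solution of the $n$-reduced
KP-hierarchy.
\end{theorem}

\begin{proof}
(i) Let $\htau(t)$ be the right hand side without $C$. We first write it in
terms of $\theta[\delta]$. The difference $\omega-\homega$ is holomorphic, so
it equals ${}^tdu(p_1)\,\kappa\,du(p_2)$ for a constant matrix $\kappa$.
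Integrating over $p_2\in\alpha_j$ and using (\ref{homega}) gives
$\eta_1=\kappa\omega_1$. Define $q_{ij}$ and $q(t)$ from $\omega$ as
$\qh_{ij}$ and $\qh(t)$ were defined from $\homega$. Then
$q(t)=\qh(t)+{}^t(Bt)\eta_1\omega_1^{-1}(Bt)$, that is,
$$
\htau(t)=e^{-\sum c_it_i}\;e^{q(t)/2}\;
\theta[\delta]\bigl((2\omega_1)^{-1}Bt\bigr).
$$

Now let $t=[z_1]+\cdots+[z_N]$ with $N\geq g$. The definitions of $B$ and
$c_i$ give
$$
(2\omega_1)^{-1}Bt=\sum_av(p_a),\qquad
e^{-\sum c_it_i}=\prod_a\frac{z_a^{g-1}\sqrt{dz_a}}{\sqrt{\nu(p_a)}} .
$$
By (b), $\partial_{z}\partial_{z'}\ell(z,z')=\sum q_{ij}z^{i-1}z'^{\,j-1}$, so
$$
\sum_{i,j}q_{ij}\frac{z^i}{i}\frac{z'^{\,j}}{j}
=\ell(z,z')-\ell(z,0)-\ell(0,z').
$$
Summing over all pairs $(z,z')=(z_a,z_b)$ and using $\ell(z,z)=0$, we get
$$
\frac12q(t)=\sum_{a<b}\ell(z_a,z_b)-N\sum_a\ell(0,z_a).
$$
By (b) again,
$$
e^{\ell(z_a,z_b)}=\frac{E(p_b,p_a)\sqrt{dz_a}\sqrt{dz_b}}{z_a-z_b},\qquad
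e^{-\ell(0,z_a)}=\frac{z_a}{E(\infty,p_a)\sqrt{dz_a}} .
$$
In the product of the three factors of $\htau$ the powers of $\sqrt{dz_a}$
cancel, leaving
$$
\htau([z_1]+\cdots+[z_N])=
\frac{(z_1\cdots z_N)^{N+g-1}}{\Delta(z_1,\dots,z_N)}\,G(p_1,\dots,p_N).
$$
Propositions \ref{tau-det} and \ref{theta-det} now show that
$$
\tau([z_1]+\cdots+[z_N])=C_N\,\htau([z_1]+\cdots+[z_N]),
$$
and that both sides are non-zero series. Setting $z_{N+1}=0$ in the identity
for $N+1$ gives $C_{N+1}=C_N$. By Lemma \ref{unique}, $\tau=C_g\htau$.

(ii) In view of Corollary \ref{cor-KP}, it remains to show that
$e^{\sum c_it_i}\tau(t)$ is independent of $t_{nk}$ for $k\geq1$. By (i) and
the symmetry of $\qh_{ij}$ it suffices to prove $b_{i,nk}=0$ and
$\qh_{nk,j}=0$. Both follow from the residue theorem, since $x^k=z^{-nk}$ has
no pole outside $\infty$. First,
$$
b_{i,nk}=\Res_\infty x^kdu_{w_i}=0 .
$$
Second, fix $p_2\neq\infty$ near $\infty$. As a form in $p_1$,
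$x(p_1)^k\,\homega(p_1,p_2)/dz_2$ has poles only at $p_2$ and $\infty$. Its
residues there are
$$
-nk\,z_2^{-nk-1}\qquad\text{and}\qquad
nk\,z_2^{-nk-1}+\sum_{j\geq1}\qh_{nk,j}z_2^{j-1}.
$$
Their sum is zero, so $\qh_{nk,j}=0$ for all $j$.
\end{proof}

\section{Applications}
As in \cite{N2}, the theorem fixes the normalization $\sigma=C\hsigma$ of the
sigma function. We recall the argument. Give $u_{w_i}$ the weight $w_i$, and
let $\lambda$ be the partition with $\lambda_j=j+g-1-\ord f_j$. This is the
partition $\lambda(n,s)$ of the gap sequence.

\begin{cor}[\cite{N1,N2}]
The term of lowest weight in $\sigma(u)$ is $s_\lambda(t)|_{t_{w_i}=u_{w_i}}$.
For fixed $du$ and $\homega$, the function $\sigma$ does not depend on the
homology basis.
\end{cor}

\begin{proof}
Since $z^{g-1}f_j=z^{\lambda_j-j}(1+O(z))$, we have $\xi_\lambda=1$, and
$\xi_\mu=0$ unless $\mu_j\geq\lambda_j$ for all $j$. Also the $i$-th component
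of $Bt$ is $t_{w_i}$ plus terms of higher weight. Comparing the terms of lowest
weight in Theorem \ref{main}~(i) gives the first assertion. The second holds
because $\tau$, $c_i$, $\qh$ and $B$ are defined without reference to a
homology basis, and $B$ has rank $g$.
\end{proof}

\end{document}
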